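\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonexistence for a semilinear heat equation]
{Nonexistence of solutions, sign-changing or not,\\
for a supercritical semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $u_t-\Delta u=|u|^{p-1}u$ and $q<N(p-1)/2$, it is classical
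that some nonnegative data in $L^q$ have no nonnegative local solution.
Whether some data have no solution at all has been an open question.
We show that they do exist when $p+1\leq q<N(p-1)/2$: no solution is
continuous in $L^q$ and bounded for positive times. If $q>p+1$, this is true
of a generic datum. If $q\geq 2p$, even distributional solutions that are
continuous in $L^q$ are excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a heat equation with a superlinear source, the initial data that can be
attained by nonnegative solutions are by now well understood. Far less is known
once the solution may change sign. The basic model is
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&u_t-\Delta u=|u|^{p-1}u &&\mbox{ in }\Omega\times(0,T),\\
&u(\,\cdot\,,0)=u_0 &&\mbox{ in }\Omega,
\end{aligned}
\right.
\end{equation}
where $p>1$ and $\Omega\subset\R^N$ is open. We write
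\[
q_c:=\frac{N(p-1)}{2},\qquad p_S:=\frac{N+2}{N-2},
\]
with $p_S=\infty$ if $N\leq2$. Note that $p>p_S$ if and only if $p+1<q_c$.
Our aim is to exhibit data in $L^q$, $q<q_c$, for which \eqref{eq:main} has no
local-in-time solution, without any restriction on the sign of the solution.

Let us begin with the classical theory. Take $\Omega=\R^N$, or a smooth bounded
domain with the Dirichlet condition. If $q\geq q_c$ and $q>1$, then by Weissler
\cite{We80} and Brezis and Cazenave \cite{BC96} every $u_0\in L^q(\Omega)$ has a
unique local solution in the class
\begin{equation}\label{eq:class}
C([0,T);L^q(\Omega))\cap L^\infty_\loc((0,T);L^\infty(\Omega)).
\end{equation}
If $1\leq q<q_c$, then some $u_0\geq0$ in $L^q(\Omega)$ has no
\emph{nonnegative} solution \cite{We80}. The reason is that, for $p>1+2/N$, the
datum of a nonnegative solution must satisfy
\begin{equation}\label{eq:morrey}
\int_{B(z,\rho)}u_0\,dx\leq C\rho^{N-\frac{2}{p-1}}
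\end{equation}
on small balls. See Baras and Pierre \cite{BP85} and Hisa and Ishige
\cite{HI18} for $\R^N$, and Takahashi and Yamamoto \cite{TY22} for Riemannian
manifolds. Brezis and Cazenave \cite{BC96} expected that for $q<q_c$ some data
have no local solution in any reasonable sense.

The results just quoted do not prove this, because the maximum principle is not
available at $t=0$. For $1+2/N<p<p_S$, Haraux and Weissler \cite{HW82} found a
positive and a negative solution starting from $u_0=0$, which lie in
\eqref{eq:class} for all $1\leq q<q_c$. Torebek \c\relax\cite{To26} recently
showed that positivity can also be lost when $q=q_c=1$. Moreover, sign changes
can restore solvability. For $p<p_S$ and every $c>0$, Cazenave, Dickstein,
Naumkin and Weissler \cite{CDNW20,CDNW19} constructed infinitely many
sign-changing solutions whose datum equals $c|x|^{-2/(p-1)}$ near the origin,
although \eqref{eq:morrey} fails for large $c$. For $p\geq p_S$ and large $c$,
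they observed that there is no regular radial self-similar solution. Thus the
following question remained, and it is recorded as open by Glogi\'c,
Hofmanov\'a, Lange and Luongo \cite[Section 1]{GHLL25}:
\begin{quote}
\emph{If $q<q_c$, does every $u_0\in L^q$ have a local-in-time solution?}
\end{quote}
In \cite{GHLL25} a solution is any distributional solution in
$C([0,T);L^q(\R^N))$, called a mild $L^q$-solution. We know of no earlier
datum in this range for which all solutions have been excluded.

We answer the question in the negative, for both notions of solution.
Theorem \ref{th:nec} gives a necessary condition on $u_0$ which takes the place
of \eqref{eq:morrey} and involves no sign assumption. It is purely local, so
boundary conditions play no role.

Theorem \ref{th:nex} shows that, if $p>p_S$, the condition is violated by
\[
u_0(x)=c|x|^{-a}\quad\mbox{ near }x=0,
\]
whenever $2/(p-1)<a<N/(p+1)$ and $c\neq0$. It is also violated for
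$a=2/(p-1)$ if $|c|$ exceeds an explicit constant, which is optimal up to a
factor less than $\sqrt e$. So the phenomenon found in \cite{CDNW20,CDNW19}
disappears above the Sobolev exponent. Theorem \ref{th:gen} says that, for
$p+1<q<q_c$, a generic $u_0\in L^q$ has no solution on any ball for any time.
Theorem \ref{th:uni} shows that for $q\geq p+1$ bounded Lipschitz data have only
one solution in \eqref{eq:class}, even if $q<q_c$.

The consequences for the question above are Corollaries \ref{cor:BC} and
\ref{cor:mild}. Existence in the class \eqref{eq:class} fails for
$p+1\leq q<q_c$, and existence of mild $L^q$-solutions fails for $2p\leq q<q_c$.
In particular, for every $p>p_S$, Weissler's condition $q\geq q_c$ cannot be
relaxed by admitting sign-changing solutions in \eqref{eq:class}. We do not
treat $q<p+1$, and hence not $p\leq p_S$. For $q<2p$ we do not exclude
distributional solutions that fail to be locally in $L^{2p}$ at positive times.

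The strategy resembles that of \cite{TY22}. There, the equation is tested on a single
parabolic scale near one point, which yields a scale-invariant bound on the
datum. Bad data are then obtained from explicit singularities and from a Baire
type argument, an idea going back to \cite{BC96}. The test in \cite{TY22} is
linear in $u$ and depends on $u^p\geq0$. We replace it by the Gaussian energy of
Giga and Kohn \cite{GK85,GK87}, localized as in \cite{GMS04}, and we use the
blow-up criterion of Merle and Zaag \cite{MZ00}. These tools are known, but they
apply only at positive times. They say nothing about $u_0$ if the solution
carries extra energy as $t\to0$, as the solutions of \cite{HW82} do. The new
point is that continuity in $L^{p+1}$ forbids this (Lemma \ref{lem:attain}).
To prove it we test the equation with $u-u_0$, a device familiar from the
theory of subdifferential flows \cite{Br73}.

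Section \ref{sec:main} contains the definitions and the precise statements.
Theorem \ref{th:nec} is proved in Section \ref{sec:nec}, Theorems \ref{th:nex}
and \ref{th:gen} in Section \ref{sec:nex}, and Theorem \ref{th:uni} in
Section \ref{sec:uni}. The corollaries are derived in Section \ref{sec:cor}.
Appendix \ref{sec:app} justifies the differentiations in time.

\section{Main results}\label{sec:main}

\subsection{Notation}
Throughout, $B(z,R)$ is the open ball with center $z$ and radius $R$,
$\|\cdot\|_q$ is the norm of $L^q$, and $y_+:=\max\{y,0\}$. We put
\[
\alpha:=\frac1{p-1},\qquad \gamma:=\frac{p-1}{2(p+1)},\qquad
G(x,\tau):=(4\pi\tau)^{-\frac N2}e^{-\frac{|x|^2}{4\tau}},\qquad
\varrho(y):=G(y,1),
\]
and we note that $\alpha(p+1)=2\alpha+1$. The energy space is
$X:=H^1\cap L^{p+1}$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} in $\Omega\times[0,T)$ is a function
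\[
u\in C([0,T);L^2_\loc(\Omega))\cap L^{2p}_\loc(\Omega\times(0,T))
\]
which satisfies the equation in $\mathcal D'(\Omega\times(0,T))$ and
$u(0)=u_0$. It is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A)] $u\in C([0,T);L^{p+1}_\loc(\Omega))$.
\item[(B)] $u\in L^r_\loc([0,T);L^q_\loc(\Omega))$ for some $p+1<q<\infty$ and
$1\leq r\leq\infty$ with
\[
\frac{p+1}{q}+\frac{p-1}{r}\leq1 .
\]
\end{itemize}
\end{definition}

No sign condition, boundary condition or growth condition is imposed. The
$L^{2p}$ assumption concerns positive times only. The restriction of an
admissible solution to an open subset of $\Omega$ is again admissible.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$, and let $\eta_{z,R}(x):=\chi(|x-z|/R)$. For $\phi\in X(B(z,2R))$
and $\tau>0$, define
\[
\begin{aligned}
I_{z,R}[\phi](\tau)&:=\tau^{2\alpha}\int \phi^2\,\eta_{z,R}^2\,G(x-z,\tau)\,dx,\\
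E_{z,R}[\phi](\tau)&:=\tau^{2\alpha+1}\int
\Big(\frac{|\nabla\phi|^2}{2}+\frac{\alpha\phi^2}{2\tau}
-\frac{|\phi|^{p+1}}{p+1}\Big)\eta_{z,R}^2\,G(x-z,\tau)\,dx,\\
D_{z,R}[\phi](\tau)&:=E_{z,R}[\phi](\tau)
-\gamma\, I_{z,R}[\phi](\tau)^{\frac{p+1}{2}} .
\end{aligned}
\]
For $0\leq k<N$ let
\[
m(k):=\int_{\R^N}|y|^{-k}\varrho(y)\,dy=2^{-k}\,\frac{\Gamma((N-k)/2)}{\Gamma(N/2)} .
\]
If $p>p_S$, then $4\alpha+2<N$, and we define $L,\kappa,c_*>0$ by
\begin{equation}\label{eq:const}
L^{p-1}:=2\alpha(N-2-2\alpha),\qquad
\kappa:=\frac{m(4\alpha)^{\frac{p+1}2}}{m(4\alpha+2)},\qquad
c_*^{p-1}:=\frac{(p+1)L^{p-1}}{2+(p-1)\kappa}.
\end{equation}
Here $L|x|^{-2\alpha}$ is the singular steady state, and $0<\kappa<1$ by
Jensen's inequality.

\subsection{Statements of main results}
We start with the necessary condition.

\begin{theorem}\label{th:nec}
Let $N\geq1$, $p>1$ and $u_0\in X_\loc(\Omega)$. If \eqref{eq:main} has an
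admissible solution in $\Omega\times[0,T)$ for some $T>0$, then
\begin{equation}\label{eq:nec}
\liminf_{\tau\to0}D_{z,R}[u_0](\tau)\geq0
\qquad\mbox{ whenever }\overline{B(z,2R)}\subset\Omega .
\end{equation}
\end{theorem}

Above the Sobolev exponent, simple power singularities violate \eqref{eq:nec}.

\begin{theorem}\label{th:nex}
Let $p>p_S$ and $z\in\Omega$. Suppose that $u_0=c|x-z|^{-a}+b$ in a neighborhood
of $z$, where $b$ is Lipschitz and one of the following holds:
\begin{itemize}
\item[(i)] $2\alpha<a<N/(p+1)$ and $c\neq0$.
\item[(ii)] $a=2\alpha$ and $|c|>c_*$.
\end{itemize}
Then there is no $T>0$ for which \eqref{eq:main} has an admissible solution in
$\Omega\times[0,T)$.
\end{theorem}

\begin{remark}\label{rem:sharp}
For $0<c<L$ the datum $c|x|^{-2\alpha}$ does have an admissible solution in
$\R^N\times[0,\infty)$. This is essentially known (see \cite{Wa93,SW03}), and a
short proof is given in Subsection \ref{sub:sharp}. Since
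\[
1<\frac{c_*}{L}<\Big(\frac{p+1}2\Big)^{\frac1{p-1}}<\sqrt e,
\]
the constant in (ii) is optimal up to a universal factor. Moreover $c_*/L\to1$
as $p\to\infty$, and also as $N\to\infty$ for fixed $p$, because then
$\kappa\to1$.
\end{remark}

The next theorem concerns arbitrary data, with no control on the gradient.

\begin{theorem}\label{th:gen}
Let $\Omega\neq\emptyset$ and $p+1<q<q_c$. Let $\cS$ be the set of all
$u_0\in L^q(\Omega)$ such that, for some ball $B\subset\Omega$ and some $T>0$,
the problem \eqref{eq:main} has a solution in $B\times[0,T)$ belonging to
$L^\infty(0,T;L^q(B))$. Then $\cS$ is of first category in $L^q(\Omega)$.
\end{theorem}

The same estimates exclude the Haraux--Weissler type of nonuniqueness.

\begin{theorem}\label{th:uni}
Let $N\geq1$, $p>1$, $p+1\leq q<\infty$ and $\Omega=\R^N$. If
$u_0\in L^q(\R^N)\cap W^{1,\infty}(\R^N)$, then \eqref{eq:main} has at most one
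solution in the class \eqref{eq:class}.
\end{theorem}

\begin{remark}
Theorem \ref{th:uni} is new only for $q<q_c$. In that range some restriction on
$u_0$ is needed, since \cite{GHLL25} gives singular data with two solutions when
$p$ is below the Joseph--Lundgren exponent.
\end{remark}

\subsection{Corollaries}
In this subsection $\Omega$ is any nonempty open set. The first corollary covers
the class \eqref{eq:class}.

\begin{corollary}\label{cor:BC}
Let $p+1\leq q<q_c$. There is a nonnegative, compactly supported
$u_0\in L^q(\Omega)\cap H^1(\Omega)$, smooth except at one point, such that
\eqref{eq:main} has no distributional solution in
\[
C([0,T);L^q(\Omega))\cap L^\infty_\loc(\Omega\times(0,T))
\]
for any $T>0$. The data without such a solution form a dense subset of
$L^q(\Omega)$, and a residual subset if $q>p+1$.
\end{corollary}

Together with \cite{We80,BC96} this gives an exact criterion on $\R^N$ and on
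smooth bounded domains. For $p+1\leq q<\infty$, every datum in $L^q$ has a local
solution in \eqref{eq:class} if and only if $q\geq q_c$. The second corollary
covers the mild solutions of \cite{GHLL25}.

\begin{corollary}\label{cor:mild}
Let $2p\leq q<q_c$. For the datum of Corollary \ref{cor:BC}, and for a residual
set of data in $L^q(\Omega)$, the problem \eqref{eq:main} has no distributional
solution in $C([0,T);L^q(\Omega))$ for any $T>0$.
\end{corollary}

This range of $q$ is nonempty if and only if $N\geq5$ and $p>N/(N-4)$. The last
corollary applies to every $p>p_S$. Its part (ii) should be compared with the
solutions of \cite{CDNW20}, which satisfy $|u|\leq C|x|^{-2\alpha}$.

\begin{corollary}\label{cor:other}
Let $p>p_S$ and let $u_0$ be as in Theorem \ref{th:nex}. There is no
distributional solution $u\in C([0,T);L^2_\loc(\Omega))$ of \eqref{eq:main} with
either of the following properties:
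\begin{itemize}
\item[(i)] $|u|^p\in L^2_\loc(\Omega\times[0,T))$.
\item[(ii)] $u\in L^\infty_\loc(\Omega\times(0,T))$ and
$|u(x,t)|\leq C|x-z|^{-a}$ for $x$ near $z$ and $0<t<T$.
\end{itemize}
\end{corollary}

\section{Necessary conditions}\label{sec:nec}
We first show that an admissible solution returns to its datum in the energy
norm. We then prove an inequality for the localized energy at positive times and
let the time tend to zero. By Appendix \ref{sec:app}, every solution satisfies
$u_t,\nabla^2u\in L^2_\loc(\Omega\times(0,T))$ and
$u\in C((0,T);X_\loc(\Omega))$, and the differentiations below are legitimate.

\subsection{Attainment of the datum in the energy norm}

\begin{lemma}\label{lem:test}
Let $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$, let $K:=\supp\zeta$,
and let $\phi\in X_\loc(\Omega)$. For each $\eps>0$ there is $C_\eps>0$,
depending only on $\eps$, $p$, $\zeta$ and $\phi$, with the following property.
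If $u$ is a solution in $\Omega\times[0,T)$ and $v:=u-\phi$, then for $0<t<T$
\begin{equation}\label{eq:test}
\|\zeta v(t)\|_2^2+\int_0^t\|\zeta\nabla v\|_2^2\,ds
\leq\|\zeta v(0)\|_2^2+\eps t
+C_\eps\int_0^t\!\!\int_K\big(\zeta^2|v|^{p+1}+v^2\big)\,dx\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the equation by $2\zeta^2v$ gives, for almost every time,
\[
\frac{d}{dt}\|\zeta v\|_2^2+2\|\zeta\nabla v\|_2^2
=-4\int\zeta v\,\nabla\zeta\cdot\nabla v
-2\int\nabla\phi\cdot\nabla(\zeta^2v)+2\int\zeta^2|u|^{p-1}u\,v .
\]
The first term on the right is at most
$\frac12\|\zeta\nabla v\|_2^2+C\|v\|_{L^2(K)}^2$. Given $\delta>0$, choose
$Z\in C_c^\infty(\Omega;\R^N)$ with $\|\nabla\phi-Z\|_{L^2(K)}\leq\delta$. The
second term is then at most
\[
2\delta\|\nabla(\zeta^2v)\|_2+2\|\dv Z\|_2\|v\|_{L^2(K)}
\leq\tfrac12\|\zeta\nabla v\|_2^2+3\delta^2+C_\delta\|v\|_{L^2(K)}^2 .
\]
For the third term we use
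\[
2|u|^p|v|\leq2^p(|\phi|^p+|v|^p)|v|\leq\delta|\phi|^{p+1}+C_\delta|v|^{p+1}.
\]
Choose $\delta$ with $3\delta^2+\delta\int_K|\phi|^{p+1}\leq\eps$, integrate
over $(t_1,t)$ and let $t_1\to0$.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{th:nec} where
admissibility is used.

\begin{lemma}\label{lem:attain}
Let $u$ be an admissible solution in $\Omega\times[0,T)$ with
$u_0\in X_\loc(\Omega)$. For every compact $K_0\subset\Omega$,
\begin{equation}\label{eq:attain}
\lim_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int_{K_0}
\big(|\nabla(u-u_0)|^2+|u-u_0|^{p+1}\big)\,dx\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ and $K$ be as in Lemma \ref{lem:test}, with $\zeta=1$ on $K_0$. Put
$v:=u-u_0$ and
\[
Y(\tau):=\frac1\tau\int_0^\tau\!\!\int\zeta^2|v|^{p+1}\,dx\,dt .
\]
It is enough to prove that $Y(\tau)\to0$ as $\tau\to0$. Indeed, $v(0)=0$ and
$\|v(t)\|_{L^2(K)}\to0$, so \eqref{eq:test} with $\phi=u_0$ then gives
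$\limsup_{\tau\to0}\tau^{-1}\int_0^\tau\|\zeta\nabla v\|_2^2\,dt\leq\eps$ for
every $\eps>0$.

Under (A) it is clear that $Y(\tau)\to0$. Assume (B) and set
\begin{equation}\label{eq:theta}
\theta:=\frac{q-p-1}{q-2}\in(0,1),\qquad \ell:=q(1-\theta)=\frac{q(p-1)}{q-2}.
\end{equation}
Then $p+1=2\theta+\ell$, and the inequality in (B) reads $\ell/r\leq\theta$.
In particular $\ell<r$. H\"older's inequality in time gives
\begin{equation}\label{eq:small}
\tau^{\theta-1}\int_0^\tau\|u(t)\|_{L^q(K)}^\ell\,dt
\leq\tau^{\theta-\frac\ell r}\|u\|^\ell_{L^r(0,\tau;L^q(K))}\to0
\quad\mbox{ as }\tau\to0 .
\end{equation}
Here the norm tends to zero if $r<\infty$, and the power of $\tau$ does if
$r=\infty$.

At a point where $|v|>2|u|$ we have $|v|<2|u_0|$. Hence
\[
|v|^{p+1}\leq|v|^{2\theta}(2|u|)^\ell+\min\{|v|,2|u_0|\}^{p+1}.
\]
Since $v(t)\to0$ in measure on $K$, the integral over $K$ of the last term tends
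to zero as $t\to0$, by dominated convergence. By H\"older's inequality,
\[
\int\zeta^2|v(t)|^{p+1}\,dx
\leq2^\ell\|\zeta v(t)\|_2^{2\theta}\|u(t)\|_{L^q(K)}^\ell+o(1).
\]
As $\|\zeta v(t)\|_2$ is bounded near $t=0$, this shows that $Y(\tau)<\infty$.
Lemma \ref{lem:test} with $\eps=1$ now yields
$\|\zeta v(t)\|_2^2\leq C\tau(1+Y(\tau))$ for $t\leq\tau$. We insert this,
average over $(0,\tau)$ and use \eqref{eq:small}. The result is
\[
Y(\tau)\leq o(1)\,(1+Y(\tau))^\theta+o(1)\leq o(1)\,(1+Y(\tau)),
\]
and therefore $Y(\tau)\to0$.
\end{proof}

\begin{remark}
Let $3\leq d<N$ and $1+2/d<p<(d+2)/(d-2)$. The solution of \cite{HW82} in $\R^d$,
viewed as a function on $\R^N$, tends to $u_0=0$ in $L^q_\loc$ for all
$q<d(p-1)/2$, and it violates \eqref{eq:attain}. As $p$ increases to
$(d+2)/(d-2)$, which exceeds $p_S$, the gap between $d(p-1)/2$ and $p+1$ closes.
So continuity in $L^{p+1}_\loc$ in Lemma \ref{lem:attain} cannot be replaced by
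continuity in $L^{p+1-\eps}_\loc$ with $\eps>0$ independent of $p$.
\end{remark}

\subsection{The localized energy}
The following lemma is a localized form of the criterion in \cite{GK87,MZ00}.
We give the proof because we need the size of the error.

\begin{lemma}\label{lem:GK}
Let $u$ be a solution in $\Omega\times[0,T)$, let
$\overline{B(z,2R)}\subset\Omega$ and $0<T_1<\min\{T,1\}$. Suppose that
\begin{equation}\label{eq:A}
\int_0^{T_1}\!\!\int_{B(z,2R)}\big(|\nabla u|^2+u^2+|u|^{p+1}\big)\,dx\,dt
\leq A<\infty .
\end{equation}
There is $C_0=C_0(N,p,R)$ such that, with
$H(\sigma):=C_0Ae^{-R^2/(8\sigma)}$,
\begin{equation}\label{eq:GK}
\gamma\Big(I_{z,R}[u(t_1)](\sigma-t_1)-H(\sigma)\Big)_+^{\frac{p+1}2}
\leq E_{z,R}[u(t_0)](\sigma-t_0)+H(\sigma)
\end{equation}
for all $0<t_0\leq t_1<\sigma\leq T_1$.
\end{lemma}

\begin{proof}
For $t<\sigma$ put $\tau:=\sigma-t$, $s:=-\log\tau$, and
\[
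w(y,s):=\tau^\alpha u(z+\sqrt\tau\,y,t),\qquad
\psi(y,s):=\chi(\sqrt\tau\,|y|/R).
\]
Let $s_0\leq s_1$ correspond to $t_0\leq t_1$. For all $s\geq s_0$ the function
$w$ is defined near the support of $\psi$, and there
\[
w_s=\varrho^{-1}\dv(\varrho\nabla w)-\alpha w+|w|^{p-1}w .
\]
With $e:=\frac12|\nabla w|^2+\frac\alpha2w^2-\frac1{p+1}|w|^{p+1}$ we have
\[
I(s):=\int w^2\psi^2\varrho\,dy=I_{z,R}[u(t)](\tau),\qquad
E(s):=\int e\,\psi^2\varrho\,dy=E_{z,R}[u(t)](\tau).
\]
Both functions are locally absolutely continuous, and
\[
\begin{aligned}
E'&=-\int w_s^2\psi^2\varrho-2\int w_s\psi\,\nabla\psi\cdot\nabla w\,\varrho
+2\int e\,\psi\psi_s\varrho,\\
I'&=-4E+4\gamma\int|w|^{p+1}\psi^2\varrho
-4\int w\psi\,\nabla\psi\cdot\nabla w\,\varrho+2\int w^2\psi\psi_s\varrho .
\end{aligned}
\]
The functions $\nabla\psi$ and $\psi_s$ are bounded by a constant depending on
$R$, and they vanish unless $R\leq\sqrt\tau|y|\leq2R$. Since
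$\int\psi^2\varrho\leq1$, H\"older's inequality gives
$I^{(p+1)/2}\leq\int|w|^{p+1}\psi^2\varrho$. Hence, by Young's inequality,
\begin{equation}\label{eq:ode}
E'\leq h,\qquad I'\geq-4E+4\gamma I^{\frac{p+1}2}-h,
\end{equation}
where
\[
h(s):=C\int_{\{R\leq\sqrt\tau|y|\leq2R\}}
\big(|\nabla w|^2+w^2+|w|^{p+1}\big)\varrho\,dy .
\]
In the original variables $ds=dt/\tau$ and $\tau\leq\sigma<1$. So
\[
\int_{s_0}^\infty h\,ds
\leq CA\sup_{0<\tau\leq\sigma}\tau^{2\alpha-1-\frac N2}e^{-\frac{R^2}{4\tau}}
\leq C_0Ae^{-\frac{R^2}{8\sigma}}=H(\sigma)=:H .
\]

By \eqref{eq:ode}, $E(s)\leq E(s_0)+H$ for $s\geq s_0$. Define the nondecreasing
function
\[
\Phi(\xi):=4\gamma\,\xi_+^{\frac{p+1}2}-4(E(s_0)+H).
\]
Integrating the second inequality in \eqref{eq:ode}, we find for $s\geq s_1$
\[
I(s)\geq J(s):=I(s_1)-H+\int_{s_1}^s\Phi(I(s'))\,ds' .
\]
Thus $J\in C^1([s_1,\infty))$ and $J'\geq\Phi(J)$. If $\Phi(J(s_1))>0$, then $J$
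increases at least linearly. Since $\int^\infty d\xi/\Phi(\xi)<\infty$, it would
then become infinite at a finite $s$, which is impossible. Hence
$\Phi(J(s_1))\leq0$, and this is \eqref{eq:GK}.
\end{proof}

We record how \eqref{eq:GK} will be converted into \eqref{eq:nec}.

\begin{lemma}\label{lem:conv}
Let $\phi\in X(B(z,2R))$ and $H(\sigma)=Ce^{-R^2/(8\sigma)}$. If
\[
\gamma\big(I_{z,R}[\phi](\sigma)-H(\sigma)\big)_+^{\frac{p+1}2}
\leq E_{z,R}[\phi](\sigma)+H(\sigma)
\]
for all small $\sigma>0$, then $\liminf_{\sigma\to0}D_{z,R}[\phi](\sigma)\geq0$.
\end{lemma}

\begin{proof}
Write $I=I_{z,R}[\phi](\sigma)$. Then $I\leq C\sigma^{2\alpha-N/2}$, and so
\[
I^{\frac{p+1}2}-(I-H)_+^{\frac{p+1}2}\leq\frac{p+1}2\,I^{\frac{p-1}2}H\to0
\quad\mbox{ as }\sigma\to0 . \qedhere
\]
\end{proof}

\subsection{Passage to the initial time}

\begin{proposition}\label{pr:zero}
Let $u$ be an admissible solution in $\Omega\times[0,T)$ with
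$u_0\in X_\loc(\Omega)$, and let $z$, $R$ and $T_1$ be as in Lemma \ref{lem:GK}.
Then \eqref{eq:A} holds for some $A$, and \eqref{eq:GK} holds with $t_0=0$ for
all $0\leq t_1<\sigma\leq T_1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:attain} with $K_0=\overline{B(z,2R)}$. It shows that the
integral in \eqref{eq:A} converges at $t=0$. It also provides $t_k\to0$ with
$u(t_k)\to u_0$ in $X(B(z,2R))$. For fixed $\sigma>0$, the kernels
$G(\,\cdot\,,\sigma-t_k)$ converge uniformly to $G(\,\cdot\,,\sigma)$. Therefore
\[
E_{z,R}[u(t_k)](\sigma-t_k)\to E_{z,R}[u_0](\sigma),\qquad
I_{z,R}[u(t_k)](\sigma-t_k)\to I_{z,R}[u_0](\sigma).
\]
If $t_1>0$, take $t_0=t_k$ in \eqref{eq:GK} and let $k\to\infty$. For the case
$t_1=0$, take both times equal to $t_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Combine Proposition \ref{pr:zero} for $t_1=0$ with Lemma \ref{lem:conv}.
\end{proof}

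\section{Nonexistence of solutions}\label{sec:nex}
In this section $p>p_S$.

\subsection{Power singularities}

\begin{lemma}\label{lem:power}
Let $\phi=c|x-z|^{-a}+b$ in $B(z,2R)$, where $b$ is Lipschitz and $(a,c)$
satisfies (i) or (ii) of Theorem \ref{th:nex}. Then $\phi\in X(B(z,2R))$ and
$\limsup_{\tau\to0}D_{z,R}[\phi](\tau)<0$.
\end{lemma}

\begin{proof}
In both cases $2a+2\leq a(p+1)<N$, so $\phi\in X(B(z,2R))$. Put
$\lambda:=c\,\tau^{\alpha-a/2}$. Then
\[
\tau^\alpha\phi(z+\sqrt\tau\,y)
=\lambda\big(|y|^{-a}+c^{-1}\tau^{\frac a2}\,b(z+\sqrt\tau\,y)\big).
\]
The second term in the bracket and its gradient in $y$ tend to zero uniformly
on $\{\sqrt\tau|y|<2R\}$. By dominated convergence, as $\tau\to0$,
\begin{equation}\label{eq:Dasym}
\begin{aligned}
D_{z,R}[\phi](\tau)
={}&\frac{\lambda^2}2\Big(a^2m(2a+2)+\alpha\,m(2a)+o(1)\Big)\\
&-|\lambda|^{p+1}\Big(\frac{m(a(p+1))}{p+1}
+\gamma\,m(2a)^{\frac{p+1}2}+o(1)\Big).
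\end{aligned}
\end{equation}
In case (i), $|\lambda|\to\infty$, and so $D_{z,R}[\phi](\tau)\to-\infty$.

In case (ii), $\lambda=c$ and $a(p+1)=2a+2=4\alpha+2$. The formula for $m$ gives
$m(4\alpha)=2(N-4\alpha-2)\,m(4\alpha+2)$. Hence
\[
a^2m(2a+2)+\alpha\,m(2a)=L^{p-1}m(4\alpha+2),
\]
and \eqref{eq:Dasym} becomes
\[
\lim_{\tau\to0}D_{z,R}[\phi](\tau)
=\frac{c^2\,m(4\alpha+2)}{2}
\Big(L^{p-1}-\frac{2+(p-1)\kappa}{p+1}\,|c|^{p-1}\Big).
\]
By \eqref{eq:const}, this is negative exactly when $|c|>c_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nex}]
Choose $R$ so that $B(z,3R)\subset\Omega$ and $u_0$ has the stated form in
$B(z,3R)$. The restriction to this ball of an admissible solution would satisfy
the assumptions of Theorem \ref{th:nec}. This contradicts Lemma \ref{lem:power}.
\end{proof}

\subsection{Sharpness of the coefficient}\label{sub:sharp}
We verify the existence statement of Remark \ref{rem:sharp}. Let $0<c<L$,
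$u_0=c|x|^{-2\alpha}$, and
\[
\delta:=\frac{L^{p-1}-c^{p-1}}{\alpha},\qquad P:=|x|^2+\delta t,\qquad
\overline u:=cP^{-\alpha}.
\]
Since $|x|^2\leq P$,
\[
\overline u_t-\Delta\overline u
\geq c\,\big(2\alpha N-4\alpha(\alpha+1)-\alpha\delta\big)P^{-\alpha-1}
=c^pP^{-\alpha-1}=\overline u^{\,p}.
\]
Let $u_k$ be the classical solution with the bounded datum
$\overline u(\,\cdot\,,1/k)$. By comparison, $u_k$ is global, increases with $k$
and is bounded by $\overline u$. Its limit $u$ is a classical solution for $t>0$
and satisfies
\[
G(\,\cdot\,,t)*u_0\leq u(t)\leq\overline u(t)\leq u_0 .
\]
By dominated convergence, $u(t)\to u_0$ in $L^{p+1}_\loc(\R^N)$ as $t\to0$. So
(A) holds.

\subsection{Generic data}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $z$ and $R>0$ be rational with $B(z,4R)\subset\Omega$, and let $n\geq2$ be an
integer. Write $B_j:=B(z,jR)$. Let $\cS(z,R,n)$ be the set of
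$u_0\in L^q(\Omega)$ which have a solution in $B_4\times[0,1/n)$ with
$\|u\|_{L^\infty(0,1/n;L^q(B_4))}\leq n$. The set $\cS$ is contained in the union
of these countably many sets. We show that each of them is nowhere dense.

We claim that if $\phi$ belongs to the closure of $\cS(z,R,n)$ and
$\phi\in H^1(B_4)$, then
\begin{equation}\label{eq:claim}
\liminf_{\sigma\to0}D_{z,R}[\phi](\sigma)\geq0 .
\end{equation}
Take solutions $u_k$ as above with $u_k(0)\to\phi$ in $L^q(B_4)$. Put
$v_k:=u_k-\phi$ and $\delta_k:=\|v_k(0)\|_{L^2(B_4)}^2$, so that $\delta_k\to0$.
Below, $C$ is independent of $k$. The functions $v_k$ are bounded in
$L^\infty(0,1/n;L^q(B_4))$. Apply Lemma \ref{lem:test} with $\eps=1$ and a cutoff
supported in $B_4$ and equal to $1$ on $B_3$. This gives
\begin{equation}\label{eq:gen1}
\|v_k(t)\|_{L^2(B_3)}^2+\int_0^t\|\nabla v_k\|_{L^2(B_3)}^2\,ds\leq\delta_k+Ct
\quad\mbox{ for }0<t<1/n .
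\end{equation}
In particular, the $u_k$ satisfy \eqref{eq:A} with $T_1=1/(2n)$ and one constant
$A$. Interpolating between $L^2$ and $L^q$, with $\theta$ as in
\eqref{eq:theta}, we also get
\begin{equation}\label{eq:gen2}
\int_{B_3}|v_k(t)|^{p+1}\,dx\leq C(\delta_k+t)^\theta
\quad\mbox{ for a.e. }0<t<1/n .
\end{equation}
Set $\tau_k:=\delta_k^{1/2}+1/k$. Apply Lemma \ref{lem:test} again, now with
arbitrary $\eps>0$ and a cutoff supported in $B_3$ and equal to $1$ on $B_2$. By
\eqref{eq:gen1} and \eqref{eq:gen2}, for large $k$,
\[
\frac1{\tau_k}\int_0^{\tau_k}\|\nabla v_k\|_{L^2(B_2)}^2\,dt
\leq\frac{\delta_k}{\tau_k}+\eps+CC_\eps(\delta_k+\tau_k)^\theta .
\]
Since $\eps$ is arbitrary, the left-hand side tends to zero. Together with
\eqref{eq:gen2}, this gives $t_k\in(0,\tau_k)$ with $u_k(t_k)\to\phi$ in
$X(B_2)$. Fix $0<\sigma\leq T_1$, apply \eqref{eq:GK} to $u_k$ with
$t_0=t_1=t_k$, and let $k\to\infty$. We obtain the hypothesis of Lemma
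\ref{lem:conv}, and \eqref{eq:claim} follows.

Because $q<q_c$, we can fix $a$ with $2\alpha<a<N/q$. Then $a<N/(p+1)$. The
functions
\[
\phi=b+c\,\mathbf 1_{B_4}|x-z|^{-a},\qquad b\in C_c^\infty(\Omega),\quad c\neq0,
\]
are dense in $L^q(\Omega)$ and belong to $H^1(B_4)$. By Lemma \ref{lem:power},
none of them satisfies \eqref{eq:claim}. Hence the closure of $\cS(z,R,n)$ has
empty interior.
\end{proof}

\section{Uniqueness}\label{sec:uni}
For a Lipschitz datum the right-hand side of \eqref{eq:GK} is small. Passing from
small Gaussian energy to a pointwise bound is a known step (see \cite{So17}), and
we carry it out directly.

\begin{proof}[Proof of Theorem \ref{th:uni}]
Let $u$ be a solution in the class \eqref{eq:class}. It satisfies (A). Fix
$T_1<\min\{T,1\}$ and take $R=1$. Lemma \ref{lem:test}, used with $\phi=0$ and
the translates of one cutoff, shows that \eqref{eq:A} holds with $A$ independent
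of $z\in\R^N$. Since $u_0\in W^{1,\infty}$, we have
$E_{z,1}[u_0](\sigma)\leq C\sigma^{2\alpha}$. With $\delta:=2\alpha/(p+1)$,
Proposition \ref{pr:zero} therefore gives
\begin{equation}\label{eq:Ismall}
I_{z,1}[u(t)](\sigma-t)\leq C\sigma^{2\delta}
\quad\mbox{ for }z\in\R^N,\ 0<t<\sigma\leq T_1 .
\end{equation}

We claim that $\|u(t_1)\|_\infty\leq Ct_1^{\delta-\alpha}$ for small $t_1>0$. Let
\[
M:=\sup_{t_1/2<t\leq t_1}(t-t_1/2)^\alpha\|u(t)\|_\infty<\infty .
\]
We may assume $M>0$. Choose $t_2\in(t_1/2,t_1]$ such that $d:=t_2-t_1/2$ and
$\Lambda:=\|u(t_2)\|_\infty$ satisfy $d^\alpha\Lambda\geq M/2$. Then
$\|u(t)\|_\infty\leq2^{1+\alpha}\Lambda$ for $t_2-d/2\leq t\leq t_2$. Put
$h:=\min\{d/2,\Lambda^{1-p}\}$. On $[t_2-h,t_2]$, the function $u$ is a bounded
solution of a linear heat equation whose potential is at most $2^p/h$. By the
comparison principle and the Cauchy--Schwarz inequality,
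\[
\begin{aligned}
|u(z,t_2)|&\leq C\int G(x-z,h)\,|u(x,t_2-h)|\,dx\\
&\leq Ch^{-\alpha}\,I_{z,1}[u(t_2-h)](h)^{\frac12}
+C\Lambda\int_{\{|x|\geq1\}}G(x,h)\,dx .
\end{aligned}
\]
Since $h\leq t_1$, the last term is at most $\Lambda/2$ if $t_1$ is small. Taking
the supremum over $z$ and using \eqref{eq:Ismall} with $\sigma=t_2$, we get
$h^\alpha\Lambda\leq Ct_1^\delta$. For small $t_1$ this excludes
$h=\Lambda^{1-p}$, since then $h^\alpha\Lambda=1$. Hence $h=d/2$ and
$M\leq Ct_1^\delta$, which proves the claim.

It follows that $\|u(t)\|_\infty^{p-1}$ is integrable near $t=0$. If $\tilde u$
is a second solution in \eqref{eq:class}, the same is true of $\tilde u$.
Duhamel's formula and Gronwall's inequality give, for $0<s<t<T$,
\[
\|u(t)-\tilde u(t)\|_q\leq\|u(s)-\tilde u(s)\|_q
\exp\Big(p\int_s^t\big(\|u\|_\infty^{p-1}+\|\tilde u\|_\infty^{p-1}\big)\,dt'\Big).
\]
Letting $s\to0$, we conclude that $u=\tilde u$.
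\end{proof}

\section{Proofs of corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:BC}]
Choose $\overline{B(z,2R)}\subset\Omega$ and $2\alpha<a<N/q$, and let
$u_0:=\eta_{z,R}|x-z|^{-a}$. Then $u_0\in L^q\cap H^1$, and $u_0$ satisfies
condition (i) of Theorem \ref{th:nex}. A distributional solution in the stated
class is a solution in the sense of Definition \ref{def:sol}. It satisfies (A)
because $q\geq p+1$. So no such solution exists. The same argument applies to
$b+cu_0$ with $b\in C_c^\infty(\Omega)$ and $c\neq0$, and these functions are
dense in $L^q(\Omega)$. If $q>p+1$, every datum having a solution in the stated
class belongs to the set $\cS$ of Theorem \ref{th:gen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mild}]
Since $q\geq2p>p+1$, a distributional solution in $C([0,T);L^q(\Omega))$ belongs
to $L^{2p}_\loc(\Omega\times(0,T))$ and satisfies (A). Theorems \ref{th:nex} and
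\ref{th:gen} apply as in the previous proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
In both cases $u$ is a solution in the sense of Definition \ref{def:sol}. In case
(i), condition (B) holds with $q=r=2p$. In case (ii), it holds on a ball around
$z$ with $r=\infty$ and any $q$ such that $p+1<q<N/a$. Now apply Theorem
\ref{th:nex}.
\end{proof}

\appendix
\section{Differentiation in time}\label{sec:app}
Let $W$ denote the class of functions $w\in L^{2p}_\loc$ on an open subset of
$\R^N\times\R$ such that $w_t$, $\nabla w$ and $\nabla^2w$ belong to $L^2_\loc$.

Every solution $u$ belongs to $W$ on $\Omega\times(0,T)$. Indeed, let
$\xi\in C_c^\infty(\Omega\times(0,T))$, and let $V$ be the heat potential of
$\xi|u|^{p-1}u\in L^2$. By Plancherel's theorem, $V_t,\nabla^2V\in L^2$. On any
open set where $\xi=1$, the difference $u-V$ solves the heat equation and is
therefore smooth. The change of variables in Lemma \ref{lem:GK} preserves the
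class $W$.

Let $w\in W$. Let $\Psi\geq0$ be smooth, and suppose that over each compact time
interval under consideration its support is a compact subset of the domain of
$w$. For smooth $w$ we have
\[
\begin{aligned}
\frac d{dt}\int w^2\Psi&=2\int ww_t\Psi+\int w^2\Psi_t,\\
\frac d{dt}\int|\nabla w|^2\Psi&=-2\int w_t\dv(\Psi\nabla w)+\int|\nabla w|^2\Psi_t,\\
\frac d{dt}\int|w|^{p+1}\Psi&=(p+1)\int|w|^{p-1}ww_t\Psi+\int|w|^{p+1}\Psi_t .
\end{aligned}
\]
In general, let $w_k$ be space-time mollifications of $w$. Then $w_k\to w$ in
$L^{2p}_\loc$, and $\partial_tw_k$, $\nabla w_k$, $\nabla^2w_k$ and
$|w_k|^{p-1}w_k$ converge in $L^2_\loc$. Applied to $w_k-w_l$ with compactly
supported $\Psi$, the three identities show that $w_k$ converges in $X_\loc$,
locally uniformly in time. So $w$ is continuous in time with values in $X_\loc$.
Applied to $w_k$, their right-hand sides converge in $L^1_\loc$ in time. Hence
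the three integrals are locally absolutely continuous for $w$, and the identities
hold for almost every $t$.

\end{document}
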